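\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bb}{\bar{\bm{\lambda}}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\HH}{(\mathcal H)}
\newcommand{\eps}{\varepsilon}

\title{Evolution equations and sharp Tauberian estimates for arbitrary nonexpansive operators in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a nonexpansive operator on a Banach space, $v_n=J^n(0)/n$, and $v_\lambda$ the fixed point of $\Phi(\lambda,x)=\lambda J(\frac{1-\lambda}{\lambda}x)$. Vigeral related $v_n$ and $v_\lambda$ to the solutions of $u'=\Phi(\bl(t),u)-u$, and Ziliotto proved that $v_n$ converges if and only if $v_\lambda$ does. Both results assume that $\Phi$ is Lipschitz in $\lambda$. We remove this hypothesis. For every $J$ the two families converge or diverge together, and a rate of order $\alpha\in\,]0,1]$ for one gives a rate of order $\alpha/3$ for the other. Under the Lipschitz hypothesis the order is $\alpha/2$. Both exponents are optimal in both directions. We also give necessary and sufficient conditions on $\bl$ under which, for every $J$, the solution $u$ follows $v_{\bl(t)}$, follows $v_n$ (for $\bl\sim1/t$), or converges exactly when $v_\lambda$ does (for nonincreasing $\bl$).
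\end{abstract}

\section{Introduction}

Comparing the iterates, the resolvents and the flow of a nonexpansive mapping is a recurring question for nonlinear semigroups \cite{CL,Ko,Re} and for zero-sum games \cite{KN,LS,Ne}. Given a nonexpansive map $J$ from a Banach space $X$ to itself, set $\Phi(\lambda,x)=\lambda J(\frac{1-\lambda}{\lambda}x)$ for $\lambda\in\,]0,1]$, and
\begin{equation}
v_n=\frac{J^n(0)}{n},\qquad v_\lambda=\Phi(\lambda,v_\lambda).
\end{equation}
For a Shapley operator these are the $n$-stage and discounted values. Neither family need converge \cite{KN}. Vigeral \cite{Vi} compared them with the solutions of
\begin{equation}\label{evol}
u'(t)=\Phi(\bl(t),u(t))-u(t)
\end{equation}
under the hypothesis that, for some constant $C$ and all $\lambda,\mu,x$,
\begin{equation}\tag{$\mathcal H$}
\|\Phi(\lambda,x)-\Phi(\mu,x)\|\le|\lambda-\mu|\,(C+\|x\|).
\end{equation}
He proved that $u(t)$ is asymptotically close to $v_{\bl(t)}$ if $\bl'/\bl^2\to0$, and to $v_n$ if $\bl\sim1/t$. Without $\HH$ he obtained the second conclusion for one particular parametrization. He also suggested that $v_n$ and $v_\lambda$ should behave alike for a wide class of operators.

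Ziliotto \cite{Z1} confirmed this, extending a theorem of Lehrer and Sorin \cite{LS}. Under a Lipschitz assumption which implies $\HH$, he showed that $v_n$ converges if and only if $v_\lambda$ converges. Ziliotto \cite{Z2} and Khlopin \cite{Kh1,Kh2} went on to more general weights and games, with an assumption of the same type or with bounded payoffs. These theorems are qualitative. Other results assume geometric properties of $X$ \cite{KN,Re}, bounded variation of $v_\lambda$ \cite{Ne}, or an invariant half-line (see \cite[Section 6]{CGMQ}).

Here we assume nothing about $J$ or $X$. Our first result is that the Tauberian theorem always holds. It follows from the two inequalities
\begin{equation}\label{main}
F(T)\le6\,(MT)^{2/3}\big(M+E(T)\big)^{1/3},\qquad
E(T)\le10\,(MT)^{2/3}\big(M+F(T)\big)^{1/3},
\end{equation}
valid for all $v\in X$, $T\ge1$ and $M\ge\max(\|J(0)\|,\|v\|)$, where
\begin{equation}\label{EF}
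E(T)=\sup_{1/T\le\lambda\le1}\frac{\|v_\lambda-v\|}{\lambda},\qquad
F(T)=\max_{1\le n\le T}n\|v_n-v\|.
\end{equation}
The exponent $1/3$ is optimal. Under $\HH$ it becomes $1/2$, which is optimal already for deterministic games with bounded payoffs. Our second result replaces the sufficient conditions of \cite{Vi} on $\bl$ by necessary and sufficient ones. In particular $\HH$ is superfluous when $\bl'/\bl^2\to0$ or $\bl=1/(1+t)$, but cannot be dropped for general $\bl\sim1/t$.

Section 2 collects notation and elementary estimates. In Section 3 we prove \eqref{main}, its variant under $\HH$, and the optimality of both. Section 4 deals with equation \eqref{evol}. Statements of \cite{Vi} are numbered as in its arXiv version.

\section{The model}

\subsection{Iterates and discounted fixed points}

Throughout, $M>0$ satisfies $M\ge\|J(0)\|$. Put $V_n=J^n(0)$ and $V_\lambda=v_\lambda/\lambda$, so that $V_\lambda=J((1-\lambda)V_\lambda)$. The map $\Phi(\lambda,\cdot)$ is $(1-\lambda)$-Lipschitz, and $\|v_n\|,\|v_\lambda\|\le M$ \cite[Lemma 2.2]{Vi}. For real $s\ge1$, let $p_s$ be the discounted value $v_\lambda$ with $\lambda=1/s$. With $G=J-I$,
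\begin{equation}\label{ps}
J((s-1)p_s)=sp_s,\qquad G((s-1)p_s)=p_s.
\end{equation}
The following estimates are of the usual resolvent type and do not need $\HH$.

\begin{lemma}\label{resolvent}
For $\lambda,\mu\in\,]0,1]$, both $\|\Phi(\lambda,v_\mu)-v_\mu\|$ and $\|v_\lambda-v_\mu\|$ are at most $2M|1-\lambda/\mu|$.
\end{lemma}

\begin{proof}
Since $J(\frac{1-\mu}{\mu}v_\mu)=v_\mu/\mu$, we have $\|\Phi(\lambda,v_\mu)-\frac\lambda\mu v_\mu\|\le M|1-\lambda/\mu|$, which gives the first bound. Next, $\|V_\lambda-V_\mu\|\le(1-\lambda)\|V_\lambda-V_\mu\|+|\lambda-\mu|\,\|V_\mu\|$, so $\lambda\|V_\lambda-V_\mu\|\le M|1-\lambda/\mu|$. Conclude with $v_\lambda-v_\mu=\lambda(V_\lambda-V_\mu)+(\lambda-\mu)V_\mu$.
\end{proof}

\subsection{Shapley operators}

Consider a deterministic game on a state space $\Omega$ in which player 1 chooses $x$ and then player 2 chooses $y$. This determines a payoff $g(\omega,x,y)$ and a new state $\omega'$. Its Shapley operator is
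\[
J(f)(\omega)=\sup_x\inf_y\,\{g(\omega,x,y)+f(\omega')\}.
\]
If $J(0)$ is bounded, $J$ is a nonexpansive map of $\ell^\infty(\Omega)$. If $g$ itself is bounded, then $\HH$ holds with $C=\|g\|_\infty$. For general operators $\HH$ is a real restriction: it fails for $J(x)=\sin x$ on $\mathbb R$.

\subsection{Tools for the evolution equations}

Let $[z,w]=\inf_{k>0}(\|z+kw\|-\|z\|)/k$ be the directional derivative of the norm. It is sublinear in $w$ and unchanged when $z$ is multiplied by a positive number. It satisfies $[z,w]\le\|w\|$ and $[z,-z]=-\|z\|$. Along a $\mathcal C^1$ curve, the right derivative of $\|z(t)\|$ is $[z,z']$. Taking $k=1$ shows that
\begin{equation}\label{diss}
[x-y,G(x)-G(y)]\le0.
\end{equation}

A \emph{parametrization} is a continuous function $\bl:[0,+\infty[\,\to\,]0,1]$. We put $\Lambda(t)=\int_0^t\bl$. If $\bl\notin L^1$, we define $t^+$ by $\Lambda(t^+)=\Lambda(t)+1$.

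\begin{lemma}\label{gron}
Let $\bl\notin L^1$. If $d\ge0$ is locally Lipschitz, $f\ge0$ is continuous and $d'\le-\bl d+f$ for almost every large $t$, then $\limsup d\le2\limsup\int_t^{t^+}f$.
\end{lemma}

\begin{proof}
For $t_0$ large, $d(t)\le e^{\Lambda(t_0)-\Lambda(t)}d(t_0)+\int_{t_0}^te^{\Lambda(\tau)-\Lambda(t)}f(\tau)\,d\tau$. Starting from $t$, cut $[t_0,t]$ into intervals on which $\Lambda$ varies by $1$, and use $\sum_{j\ge0}e^{-j}\le2$.
\end{proof}

\section{Iterates of the operator $J$}

Fix $v\in X$, assume also $M\ge\|v\|$, and define $E,F$ by \eqref{EF}. By \eqref{ps}, $\|V_{n+1}-sp_s\|\le\|V_n-(s-1)p_s\|$. Convexity of the norm then gives, for all real $k,s\ge1$,
\begin{equation}\label{key}
\|V_{n+1}-sp_s\|\le\Big(1-\frac1k\Big)\|V_n-sp_s\|+\frac1k\|V_n-(s-k)p_s\|.
\end{equation}
Both halves of \eqref{main} come from this inequality.

\subsection{From the discounted values to the iterates}

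When $p_s$ varies little, the points $sp_s$ form an approximate proximal sequence. We compare it with $V_n$ by the induction of Kobayashi \cite{Ko}; see also \cite[Proposition 3.11]{Vi}.

\begin{proposition}\label{AC}
For all $T\ge1$, $F(T)\le6(MT)^{2/3}(M+E(T))^{1/3}$.
\end{proposition}

\begin{proof}
Let $1\le m\le N\le T$ be integers, $k=N/m$ and $E=E(T)$. Set $\psi(n,0)=\|V_n\|$ and $\psi(n,j)=\|V_n-jk\,p_{jk}\|$ for $1\le j\le m$. For $j\ge2$ we have $(j-1)k\|p_{jk}-p_{(j-1)k}\|\le2E$. So \eqref{key} gives, for $j\ge1$,
\[
\psi(n+1,j)\le\Big(1-\frac1k\Big)\psi(n,j)+\frac1k\psi(n,j-1)+\frac{2E}k.
\]
We claim that $\psi(n,j)\le M\sqrt{(n-jk)^2+nk}+2nE/k$. This is clear if $n=0$ or $j=0$. The induction step follows from the concavity of the square root and the identity
\[
\Big(1-\frac1k\Big)(n-jk)^2+\frac1k(n-jk+k)^2=(n+1-jk)^2+k-1.
\]
Taking $(n,j)=(N,m)$, we get
\[
\|V_N-Nv\|\le\frac{MN}{\sqrt m}+(2m+1)E.
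\]
Let $q=\big(\frac{M+E}{MN}\big)^{1/3}\ge N^{-1/3}$. If $q<1$, take $m=\lceil q^{-2}\rceil\le\min(N,2q^{-2})$. This gives $\|V_N-Nv\|\le6MNq$. If $q\ge1$, the same bound follows from $\|V_N-Nv\|\le2MN$.
\end{proof}

\subsection{From the iterates to the discounted values}

The converse is a quantitative relative of the fact that a differentiable mild solution is a strong solution \cite{CL}.

\begin{proposition}\label{CA}
For all $T\ge1$, $E(T)\le10(MT)^{2/3}(M+F(T))^{1/3}$.
\end{proposition}

\begin{proof}
Fix $s\in[1,T]$ and write $p=p_s$, $F=F(T)$, $N=\lfloor s\rfloor$. Put
\[
g(x)=\|xv-sp\|,\qquad a_n=\|V_n-sp\|.
\]
We must bound $W=g(s)$. The function $g$ is $M$-Lipschitz, and $|a_n-g(n)|\le F$ for $n\le N$.

Let $1\le k\le L\le N$ be integers and let $N-L\le n<N$. Then $|n+k-s|\le L$, so $g(n+k)\ge W-ML$. The identity
\[
nv-(s-k)p=\Big(1-\frac ks\Big)\big((n+k)v-sp\big)+\frac ks(n+k-s)v
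\]
therefore gives $\|nv-(s-k)p\|\le g(n+k)-\frac ks(W-2ML)$. By \eqref{key},
\[
k(a_{n+1}-a_n)\le g(n+k)-g(n)+2F-\frac ks(W-2ML).
\]
Sum over $N-L\le n<N$, and note that
\[
\sum_n\big(g(n+k)-g(n)\big)=\sum_{i=0}^{k-1}\big(g(N+i)-g(N-L+i)\big)\le k(a_N-a_{N-L})+2kF+Mk^2.
\]
The terms $k(a_N-a_{N-L})$ cancel, leaving $\frac{kL}s(W-2ML)\le4LF+Mk^2$. Thus
\[
W\le2ML+\frac{4sF}k+\frac{Msk}L.
\]
Let $q=\big(\frac{M+F}{Ms}\big)^{1/3}$, so that $sq^2\ge1$. If $q\le1/2$, the choice $L=\lceil sq\rceil$, $k=\lceil sq^2\rceil$ is admissible and gives $W\le(4+4+2)Msq$. Otherwise $W\le2Ms\le4Msq$.
\end{proof}

We say that $v_\lambda$ \emph{varies slowly} if $\sup_{\lambda\le\mu\le2\lambda}\|v_\mu-v_\lambda\|\to0$ as $\lambda\to0$. Likewise, $v_n$ varies slowly if $\max_{n/2\le m\le n}\|v_m-v_n\|\to0$.

\begin{theorem}\label{tauber}
Let $J$ be any nonexpansive operator on a Banach space.
\begin{enumerate}
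\item[\rm(a)] $v_n$ converges if and only if $v_\lambda$ converges, and then the limits are equal.
\item[\rm(b)] Let $\alpha\in\,]0,1]$. If $\|v_\lambda-v\|=O(\lambda^\alpha)$ then $\|v_n-v\|=O(n^{-\alpha/3})$. If $\|v_n-v\|=O(n^{-\alpha})$ then $\|v_\lambda-v\|=O(\lambda^{\alpha/3})$.
\item[\rm(c)] $v_n$ varies slowly if and only if $v_\lambda$ does, and then $\|v_n-v_{1/n}\|\to0$, even when they diverge.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $v_\lambda\to v$ if and only if $E(T)=o(T)$, and $v_n\to v$ if and only if $F(T)=o(T)$. So (a) and (b) follow from \eqref{main}.

For (c), suppose that $v_\lambda$ varies slowly, and take $T=n$, $v=p_n$. For each $\eps>0$, $\|p_s-p_n\|\to0$ uniformly in $s\in[\eps n,n]$, while $s\|p_s-p_n\|\le2M\eps n$ for smaller $s$. Hence $E(n)=o(n)$, and so $F(n)=o(n)$. This gives $\|v_m-p_n\|\to0$ uniformly in $m\in[n/2,n]$. The converse is symmetric, with $v=v_n$.
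\end{proof}

\subsection{Case of hypothesis $\HH$}

Under $\HH$ the block comparison of Ziliotto \cite{Z1} is available. Optimizing the length of the blocks gives a better exponent.

\begin{proposition}\label{half}
Assume $\HH$ and let $K=C+M$. Then
\[
F(T)\le12\sqrt{KT(K+E(T))},\qquad E(T)\le4\sqrt{KT(K+F(T))}.
\]
In particular Theorem \ref{tauber}(b) holds with $\alpha/2$ in place of $\alpha/3$.
\end{proposition}

\begin{proof}
Write $E=E(T)$ and $F=F(T)$. Let $s\in[1,T]$, $n=\lfloor s\rfloor$, and let $h\in\{1,\dots,n\}$. Since $v_m=\Phi(1/m,v_{m-1})$, hypothesis $\HH$ gives $\|V_m-mp_s\|\le\|V_{m-1}-(m-1)p_s\|+K|1-m/s|$. Summing over $n-h<m\le n$,
\begin{equation}\label{block}
\|V_n-np_s\|\le\|V_{n-h}-(n-h)p_s\|+Kh^2/s.
\end{equation}

It follows that $s\|p_s-v\|\le2Fs/h+Kh$. Taking $h=\lceil\sqrt{s(K+F)/K}\,\rceil$ proves the second inequality if $h\le n$. If $h>n$, the bound $s\|p_s-v\|\le2Ks$ is already sufficient.

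Now take $s=n$ and put $e_n=\|V_n-nv\|$, $B=(K+E)/K$. We show by induction that $e_n\le12K\sqrt{Bn}$. For $n\le B$ this follows from $e_n\le2Kn$. Otherwise take $h=\lceil\sqrt{Bn}\,\rceil\le n$. By \eqref{block},
\[
e_n-e_{n-h}\le2E+Kh^2/n\le6KB\le12K\sqrt B\,\big(\sqrt n-\sqrt{n-h}\big).\qedhere
\]
\end{proof}

\subsection{Optimality of the exponents}

All four lower bounds come from one family of games. Player 1 posts a price at which player 2 may exchange a perpetual income $c$ for an immediate payment, and player 1 is penalized when he revises this price.

\begin{example}\label{market}
Fix $\alpha\in\,]0,1]$, $\delta\in\{0,1\}$ and $\beta\in\{1,+\infty\}$. The state is $(s,c)\in[1,+\infty[\,\times[-1,1]$. Player 1 chooses $s'\ge1$. If $s'=s-\delta$, set $\tilde c=c$. Otherwise we say that he \emph{switches}, and set $\tilde c=\max(c-s'^{-\alpha},-1)$. Player 2 then chooses $c'\in[-1,1]$ with $s'|c'-\tilde c|\le\beta$. The payoff is $c'+s'(\tilde c-c')$ and the new state is $(s',c')$.

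The choices $s'=1$ and $c'=\tilde c$ show that $\|J(0)\|\le1$. If $\beta=1$ the payoffs lie in $[-2,2]$, so $\HH$ holds.
\end{example}

\begin{theorem}\label{sharp}
In Example \ref{market}, let $v(s,c)=c$. Put $\theta=1/3$ if $\beta=+\infty$ and $\theta=1/2$ if $\beta=1$. Then, for $n$ large and $\lambda$ small:
\begin{itemize}
\item if $\delta=0$, $\|v_\lambda-v\|\le\lambda^\alpha$ and $\|v_n-v\|\ge2^{-8}n^{-\theta\alpha}$;
\item if $\delta=1$, $\|v_n-v\|\le n^{-\alpha}$ and $\|v_\lambda-v\|\ge2^{-8}\lambda^{\theta\alpha}$.
\end{itemize}
\end{theorem}

\begin{proof}
For real $t$, define the \emph{loss} of player 1 as $tc-[c'+s'(\tilde c-c')+(t-1)c']$. It equals
\begin{equation}\label{loss}
t(c-\tilde c)+(t-s')(\tilde c-c')=s'(c-\tilde c)+(t-s')(c-c').
\end{equation}
Let $s_k,\tilde c_k,c_k$ be the choices at stage $k$, and $\ell_k$ the loss at that stage with $t=t_k$. In the $n$-stage case we take $T=n$ and $t_k=n-k+1$. In the discounted case we take $T=t_k=1/\lambda$.

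By backward induction, $nv-V_n$ is the value of the game in which player 1 minimizes $\sum_{k\le n}\ell_k$. Iterating the contraction $f\mapsto J((1-\lambda)f)$ from $v/\lambda$ shows that $v/\lambda-V_\lambda$ is the limit, as $H\to+\infty$, of the values for $\sum_{k\le H}(1-\lambda)^{k-1}\ell_k$.

\emph{Upper bounds.} Player 2 makes every loss nonnegative by playing $c_k=\tilde c_k$. When she does so from some stage on, we say that she \emph{stops}. In the discounted game with $\delta=0$, and in the $n$-stage game with $\delta=1$, player 1 can play $s_k=t_k$. He then switches at most once, at the first stage, and loses at most $T^{1-\alpha}$.

\emph{Lower bounds.} In the two remaining cases, put $m_k=t_k-s_k$. There is a fixed sign $\eps$ such that $m_k-m_{k-1}=-\eps$ at each stage $k\ge2$ without a switch. Let $T$ be large and $N=\lfloor T/2\rfloor$, so that $T/2\le t_k\le T$ for $k\le N$. Start from a state with $c_0=0$.

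We give a strategy of player 2 which stops after stage $N$ at the latest, and for which $S_k=\ell_1+\dots+\ell_k$ satisfies
\begin{equation}\label{goal}
S_k\ge0\ \text{ for all }k,\qquad S_N\ge2^{-7}T^{1-\theta\alpha}.
\end{equation}
This suffices. Indeed $S_k\ge S_N$ for $k\ge N$, and summation by parts bounds the discounted sums below by $(1-\lambda)^{N-1}S_N\ge S_N/2$.

\emph{Case $\beta=+\infty$.} Let $D=T^{1-\alpha/3}$ and $m_0=0$. As long as $|m_k|\le D$, player 2 plays $c_k=-m_k/(2D)$. By the second form of \eqref{loss},
\begin{equation}\label{Sk}
S_k=\frac{m_k^2}{4D}+\sum_{i=1}^k\Big(\frac{(m_i-m_{i-1})^2}{4D}+s_i(c_{i-1}-\tilde c_i)\Big)\ge0.
\end{equation}
At the first stage $k\le N$ with $|m_k|>D$, if there is one, she plays $c_k=-\operatorname{sign}m_k$ and then stops. Since $|c_{k-1}|\le1/2$, this gives $\ell_k\ge D/2$, and \eqref{goal} holds.

If there is no such stage, then $s_i\ge T/4$ for $i\le N$, and the truncation at $-1$ is never active. So at a switch $s_i(c_{i-1}-\tilde c_i)=s_i^{1-\alpha}\ge T^{1-\alpha}/4$. Let $\gamma=T^{-\alpha/3}/4$. Then $T^{1-\alpha}/4\ge\gamma+D\gamma^2$, and $x^2/(4D)+D\gamma^2\ge\gamma|x|$ for all $x$. Hence for $2\le i\le N$, with or without a switch, the $i$-th term of the sum in \eqref{Sk} is at least $\gamma\big(1+\eps(m_i-m_{i-1})\big)$. Summing, $S_N\ge\gamma(N-1-2D)\ge D/16$.

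\emph{Case $\beta=1$.} Player 2 plays $c_k=\tilde c_k-\operatorname{sign}(m_k)/\max(s_k,2T)$, but stops as soon as $\sum_{i\le k}(c_{i-1}-\tilde c_i)>1/2$. Her own moves add up to at most $1/4$. So $\tilde c_k,c_k\in[-3/4,1/4]$ until she stops, and the strategy is admissible. By the first form of \eqref{loss}, all losses are nonnegative, and $S_N\ge T/4$ if the sum exceeds $1/2$ by stage $N$.

Otherwise the truncation is never active, and for $k\le N$
\[
\ell_k\ge\frac T2\,s_k^{-\alpha}\,\mathbf 1_{\text{switch}}+\min\Big(\frac{|m_k|}{2T},\frac12\Big).
\]
Consider a block of $h=\lceil T^{1-\alpha/2}\rceil$ consecutive stages among the first $N$. If it contains a switch to a price at most $2T$, its loss is at least $T^{1-\alpha}/4$. If not, $m_k$ moves by $-\eps$ at each stage before the first switch of the block, and $|m_k|>T-h>h/4$ from that switch on. So at most $h/2+1$ stages of the block have $|m_k|\le h/4$, and its loss is at least $(h/2-1)\frac h{8T}\ge T^{1-\alpha}/32$. There are at least $T^{\alpha/2}/4$ disjoint blocks, which proves \eqref{goal}.
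\end{proof}

\section{Trajectories driven by the family $\Phi(\lambda,\cdot)$}

Let $u$ solve \eqref{evol}. From now on also $M\ge\|u(0)\|$. Then $\|u(t)\|\le M$, because $\|\Phi(\lambda,x)\|\le\lambda M+(1-\lambda)\|x\|$. Equation \eqref{evol} averages over times of order $1$, so our criteria involve the smoothed parametrization $\bb$ defined by
\[
\bb'=\bl-\bb,\qquad\bb(0)=\bl(0).
\]
We determine when each of the following holds for all $X$, $J$ and $u(0)$:
\begin{itemize}
\item $u(t)$ follows $v_{\bl(t)}$, for arbitrary $\bl$ (Theorem \ref{slow});
\item $u(t)$ follows $v_n$, for $\bl\sim1/t$ (Theorem \ref{fast});
\item $u$ converges exactly when $v_\lambda$ does, for nonincreasing $\bl$ (Theorem \ref{mono}).
\end{itemize}

\subsection{A test operator}\label{test}

One operator proves necessity in the first two theorems. It acts on the space of bounded real families $(x_0,(a_i,b_i,e_i)_i)$, with the supremum norm, where $i=(s,\gamma)\in[\frac12,+\infty[\,\times\{0,\frac12\}$. Dropping the index $i$ and writing $y=\max(a,b-s+\gamma)$, it is
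\[
x_0\mapsto x_0+1,\qquad a\mapsto\min(y,x_0+1),\qquad b\mapsto\min(y+s,x_0+1),\qquad e\mapsto1+\Big(1-\frac1s\Big)e.
\]
Each coordinate is $1$-Lipschitz and the image of $0$ has norm $1$, so this map $J^*$ is well defined and nonexpansive.

Start \eqref{evol} with $x_0=1$, a value which is preserved. The coordinates $a(t),b(t)$ of $u(t)$ then satisfy
\[
a'=\min(Y,1)-a,\qquad b'=\min(Y+\bl s,1)-b,
\]
where $Y=(1-\bl)a+\big((1-\bl)(b-a)-\bl s+\bl\gamma\big)^+$. The next lemma shows that $a$ accumulates the downward oscillations of $\bb$.

\begin{lemma}\label{pump}
If $Y+\bl s\le1$ on $[t_0,t_1]$, then
\[
\int_{t_0}^{t_1}\big(\bl(\gamma-s\bb)-s\bb'\big)^+\le a(t_1)-a(t_0)+\int_{t_0}^{t_1}\bl a+|b-a-s\bb|(t_0).
\]
\end{lemma}

\begin{proof}
On this interval $z=b-a-s\bb$ solves $z'=-z$. Moreover
\[
a'+\bl a=\big(\bl(\gamma-s\bb)-s\bb'+(1-\bl)z\big)^+\ge\big(\bl(\gamma-s\bb)-s\bb'\big)^+-|z|.
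\]
It remains to integrate.
\end{proof}

\subsection{Slow parametrizations}

\begin{proposition}\label{track}
Let $\bl\notin L^1$ and let $\bmu$ be a $\mathcal C^1$ parametrization. Then
\[
\limsup_{t\to+\infty}\|u(t)-v_{\bmu(t)}\|\le4M\limsup_{t\to+\infty}\int_t^{t^+}\Big(\Big|1-\frac{\bl}{\bmu}\Big|+\frac{|\bmu'|}{\bmu}\Big).
\]
\end{proposition}

\begin{proof}
Let $z=v_{\bmu(t)}$ and $d=\|u-z\|$. By Lemma \ref{resolvent},
\[
[u-z,u']\le\|\Phi(\bl,u)-z\|-d\le-\bl d+2M|1-\bl/\bmu|.
\]
By the same lemma $z$ is locally Lipschitz, and its motion adds at most $2M|\bmu'|/\bmu$ to $d'$. Apply Lemma \ref{gron}.
\end{proof}

If $\bl'/\bl^2\to0$ then $\bl\notin L^1$, and the choice $\bmu=\bl$ gives \cite[Corollary 4.12]{Vi} without $\HH$. To reach the exact condition we need one more lemma.

\begin{lemma}\label{equiv}
If $\bl\notin L^1$ and
\begin{equation}\label{S}
\sup_{t\le\tau\le t^+}\Big|\log\frac{\bl(\tau)}{\bl(t)}\Big|\longrightarrow0,
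\end{equation}
then $\bb\sim\bl$.
\end{lemma}

\begin{proof}
Let $\eta\in\,]0,1[$. Since $\Lambda$ is $1$-Lipschitz, there is $t_1$ such that $|\log(\bl(\tau)/\bl(t))|\le\eta(1+t-\tau)$ for $t_1\le\tau\le t$. Insert this in $\bb(t)=e^{t_1-t}\bb(t_1)+\int_{t_1}^te^{\tau-t}\bl(\tau)\,d\tau$. All accumulation points of $\bb/\bl$ then lie between $e^{-\eta}/(1+\eta)$ and $e^\eta/(1-\eta)$.
\end{proof}

\begin{theorem}\label{slow}
For a parametrization $\bl$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\|u(t)-v_{\bl(t)}\|\to0$ for all $X$, $J$ and $u(0)$;
\item[\rm(ii)] $\bl\notin L^1$, $\bb\sim\bl$, and $\int_t^{t^+}|\bb'|/\bb\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). Since $\bl/\bb-1=\bb'/\bb$, Proposition \ref{track} gives $\|u-v_{\bb}\|\to0$. Lemma \ref{resolvent} gives $\|v_{\bb}-v_{\bl}\|\to0$.

Assume (i). The case $J=I$, $u(0)\ne0$ shows that $\bl\notin L^1$. Now take $J=J^*$ and put $\eps=\sup_{t\ge t_0}\|u(t)-v_{\bl(t)}\|$, which tends to $0$ as $t_0\to+\infty$. Write $\lambda_0=\bl(t_0)$.

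We first prove \eqref{S}. Choose $s=1/\lambda_0$. The $e$-coordinate $e_\lambda$ of $v_\lambda$ satisfies $1/e_\lambda=1-\lambda_0+\lambda_0/\lambda$. That of $u$ satisfies
\[
e'=\big(\bl+(1-\bl)\lambda_0\big)(e_{\bl}-e).
\]
Let $t\in[t_0,t_0^+]$ be such that $\bl$ stays in $[\lambda_0/2,2\lambda_0]$ on $[t_0,t]$. On this interval $|e'|\le3\eps\bl$, so $e$ varies by at most $3\eps$ and $e_{\bl}$ by at most $5\eps$. As $1/e_{\bl}\le3$, we get $|\lambda_0/\bl(t)-1|\le45\eps$. For small $\eps$, continuity shows that this holds on all of $[t_0,t_0^+]$. This proves \eqref{S}, and $\bb\sim\bl$ by Lemma \ref{equiv}.

Next choose $s=1/(2\lambda_0)$ and $\gamma=1/2$. Uniformly on $[t_0,t_0^+]$, both $s\bl$ and $s\bb$ tend to $1/2$. When $\lambda s\le1$, the coordinates $(a,b)$ of $v_\lambda$ are $\big((\gamma-\lambda s)^+,\max(\gamma,\lambda s)\big)$, as substitution shows. So $a=o(1)$, $b=1/2+o(1)$ and $Y=o(1)$ along $u$. Lemma \ref{pump} applies and gives $\int_{t_0}^{t_0^+}(-s\bb')^+=o(1)$. Since also $\int_{t_0}^{t_0^+}s\bb'=o(1)$, we get $\int_{t_0}^{t_0^+}s|\bb'|=o(1)$, which is the last condition in (ii).
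\end{proof}

\begin{corollary}
If $\bl$ is nonincreasing, {\rm(i)} holds if and only if $\bl\notin L^1$ and $\bl(t^+)\sim\bl(t)$.
\end{corollary}

\begin{proof}
We saw that (i) implies \eqref{S}. Conversely, the condition gives \eqref{S}, so $\bb\sim\bl$. As $\bb\ge\bl$, the function $\bb$ is nonincreasing, and $\int_t^{t^+}|\bb'|/\bb=\log(\bb(t)/\bb(t^+))\to0$.
\end{proof}

\subsection{Parametrizations equivalent to $1/t$}

Let $U'=G(U)$ with $U(0)=0$. We use two facts from \cite[Corollaries 3.6 and 3.8]{Vi}: $\|U'\|\le M$, and $\|U(n)/n-v_n\|\le M/\sqrt n$. They imply $\|U(t)/t-v_{\lceil t\rceil}\|\to0$.

\begin{theorem}\label{fast}
Let $\bl\sim1/t$ and $q(t)=t\bb(t)$. Then $\|u(t)-v_{\lceil t\rceil}\|\to0$ for all $X$, $J$ and $u(0)$ if and only if $\int_t^{2t}|q'|\to0$.
\end{theorem}

\begin{proof}
We have $\bb\sim1/t$, $\bb'=o(1/t)$, $t^+\sim et$, and
\begin{equation}\label{q}
t(\bb'+\bl\bb)=q'+\bb\,(t\bl-1)=q'+o(1/t).
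\end{equation}

Assume the condition on $q$, and put $z=\bb U$. Then $z'+z=\bl J(U)-\bb'U'$, while $\Phi(\bl,z)=\bl J\big(\frac{(1-\bl)\bb}{\bl}U\big)$. Using $\|U(t)\|\le Mt$ and \eqref{q},
\[
\|z'+z-\Phi(\bl,z)\|\le Mt|\bb'+\bl\bb|+M|\bb'|\le M|q'|+o(1/t).
\]
So $d=\|u-z\|$ satisfies $d'\le-\bl d+M|q'|+o(1/t)$, and $d\to0$ by Lemma \ref{gron}. Finally $\|z(t)-U(t)/t\|\le M|q(t)-1|\to0$.

Conversely, take $J=J^*$, $\gamma=0$ and $s=t_0/2$. By induction, the coordinates $(a,b)$ of $V_n$ are $(0,\min(s,n))$. Hence, uniformly on $[t_0,2t_0]$ as $t_0\to+\infty$, we have $a=o(1)$, $b=s/t+o(1)$ and $Y=o(1)$ along $u$. Lemma \ref{pump} and \eqref{q} give $\int_{t_0}^{2t_0}(-q')^+=o(1)$. Since $q\to1$, the condition follows.
\end{proof}

\begin{example}
If $\bl$ is $\mathcal C^1$ and $\bl'/\bl^2\to-1$, then $\bl\sim1/t$ and $\bl'\sim-1/t^2$. As $\bb'$ is an exponential average of $\bl'$, we get $q'=o(1/t)$, and the condition holds. This covers $\bl=1/(1+t)$.

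On the other hand, let $\bl=t^{-1}+t^{-3/2}\sin t$ for large $t$. Then $q'=\frac12t^{-1/2}(\sin t+\cos t)+O(1/t)$, and the condition fails. So $\HH$ cannot be removed from \cite[Corollary 4.17]{Vi}, which compares equivalent parametrizations.
\end{example}

\subsection{Nonincreasing parametrizations}

Convergence is preserved for many parametrizations along which $u$ follows neither family. The second part of the next proof averages against a smooth kernel, in the manner of Kuznetsov's error estimates \cite{Ku}.

\begin{theorem}\label{mono}
Let $\bl\notin L^1$ be a nonincreasing $\mathcal C^1$ parametrization tending to $0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] for all $X$, $J$ and $u(0)$, $u(t)$ converges if and only if $v_\lambda$ converges;
\item[\rm(ii)] $\log\bl$ is a uniformly continuous function of $\Lambda$.
\end{enumerate}
In that case the limits are equal.
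\end{theorem}

\begin{proof}
Put $r=1/\bl-1$. Then $r'\ge0$, $r\to+\infty$, and \eqref{evol} reads
\[
u'=\bl\,\big(G(ru)-u\big).
\]
Condition (ii) says that $\log r$ is a uniformly continuous function of $\Lambda$ for large $t$. Recall that $G(sp_{s+1})=p_{s+1}$.

\emph{Assume {\rm(ii)} and $u\to v$.} Fix $\eta,\kappa\in\,]0,1/2[$. For $s$ large, let $[t_1,t_2]$ be an interval on which $r$ goes from $(1-\eta)s$ to $s$. By (ii), $\Lambda(t_2)-\Lambda(t_1)\ge c$ for some $c>0$ independent of $s$ and $\kappa$. Put
\[
p=p_{s+1},\qquad W=\|p-v\|,\qquad\eps=\sup_{t\ge t_1}\|u(t)-v\|,\qquad z=ru-sp.
\]
By \eqref{diss}, $\|z\|'\le r\bl\,[z,p-u]+r'[z,u]$. On $[t_1,t_2]$ we have $\|z+s(p-u)\|\le\eta sM$. Taking the step $s$ in the definition of the bracket gives
\[
[z,p-u]\le2\eta M-\|u-p\|\le2\eta M+\eps-W.
\]
With $g(x)=\|xv-sp\|$, the step $k=\kappa s$ gives
\[
[z,u]\le\frac{g(r+k)-g(r)+3s\eps}k.
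\]
Since $g$ is $M$-Lipschitz,
\[
\int_{(1-\eta)s}^s\frac{g(x+k)-g(x)}k\,dx\le g(s)-g((1-\eta)s)+Mk\le\|z(t_2)\|-\|z(t_1)\|+2s\eps+Mk.
\]
Integrate the bound on $\|z\|'$ over $[t_1,t_2]$. The increment of $\|z\|$ cancels, and $\int_{t_1}^{t_2}r\bl\ge cs/2$. Therefore
\[
W\le\eps+2\eta M+\frac2c\Big(2\eps+M\kappa+\frac{3\eps}\kappa\Big).
\]
Let $s\to+\infty$, then $\kappa\to0$, then $\eta\to0$. We obtain $v_\lambda\to v$.

\emph{Assume {\rm(ii)} and $v_\lambda\to v$.} By (ii), $\int_t^{t^+}r'/r\le K$ for some $K$ and all large $t$. Fix $\eta,\kappa,\eps\in\,]0,1/2[$. Let $\varphi\ge0$ be $\mathcal C^1$, supported in $[1-\eta,1+\eta]$, with $\int\varphi(\theta)\,d\theta/\theta=1$. Consider $t$ so large that $\|p_{s+1}-v\|\le\eps$ for $s\ge r(t)/2$. Writing $\theta=s/r(t)$, put
\[
z_s(t)=u(t)-\theta\,p_{s+1},\qquad d(t)=\int\|z_s(t)\|\,\varphi(\theta)\,\frac{ds}s.
\]
For fixed $s$ and $p=p_{s+1}$,
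\[
z_s'=\bl\big(G(ru)-G(sp)\big)-\bl z_s+\bl(1-\theta)p+\frac{r'}r\,\theta p.
\]
Let $g(\theta)=\|u(t)-\theta v\|$. Since $rz_s=ru-sp$, \eqref{diss} gives, for $|\theta-1|\le\eta$,
\[
\|z_s\|'\le-\bl\|z_s\|+\bl\eta M+\frac{r'}r\,\theta\,\frac{g(\theta-\kappa)-g(\theta)+4\eps}\kappa.
\]
Differentiating under the integral sign, we get $d'\le-\bl d+\bl\eta M+R\,r'/r$, where
\[
R=\int\varphi(\theta)\frac{g(\theta-\kappa)-g(\theta)+4\eps}\kappa\,d\theta-\int\varphi'(\theta)\|z_{\theta r}\|\,d\theta.
\]
Now
\[
\int\varphi(\theta)\big(g(\theta-\kappa)-g(\theta)\big)\,d\theta=\int_0^\kappa\!\!\int\varphi'(\theta)\,g(\theta-j)\,d\theta\,dj,
\]
and $g(\theta-j)$ differs from $\|z_{\theta r}\|$ by at most $M\kappa+2\eps$. Hence $R\le R_0:=(M\kappa+2\eps)\|\varphi'\|_1+8\eps/\kappa$. Since $\|u-v\|\le d+\eta M+\eps$, Lemma \ref{gron} gives
\[
\limsup\|u-v\|\le3\eta M+\eps+2KR_0.
\]
Let $\eps\to0$, then $\kappa\to0$, then $\eta\to0$. We obtain $u\to v$.

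\emph{Assume that {\rm(ii)} fails.} There are $\eta>0$ and intervals $[t_j,t_j']$, $j\ge1$, with $t_j\to+\infty$, on which $r$ goes from some $r_j\ge1$ to $(1+2\eta)r_j$, while $\eps_j=\Lambda(t'_j)-\Lambda(t_j)\to0$. Let $\phi_j(x)=(\eta-|x/r_j-1-\eta|)^+$. This function is $1/r_j$-Lipschitz, so
\[
J(x)_0=x_0+1,\qquad J(x)_j=(1-1/r_j)x_j+\phi_j(x_0)
\]
defines a nonexpansive map of $\ell^\infty$. Start from $u(0)=(1,0,0,\dots)$. Then
\[
u_j'=\bl\,\big(\phi_j(r)-(1+r/r_j)u_j\big).
\]
So $0\le u_j\le\eta\eps_j$, and each $u_j$ tends to $0$. Thus $u$ converges in norm. However, the $j$-th coordinate of $v_{\bl}$ is $\phi_j(r)/(1+r/r_j)$. It tends to $0$ for each $j$, and equals $\eta/(2+\eta)$ when $r=(1+\eta)r_j$. So $v_\lambda$ does not converge.
\end{proof}

Condition (ii) holds when $\bl'/\bl^2$ is bounded, and fails for $\bl=1/(t\log t)$. Together with Theorem \ref{tauber}, this merges the two cases of \cite[Corollary 4.19]{Vi} and frees them from $\HH$:

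\begin{corollary}
Let $\bl(t)=c\,t^{-a}$ for large $t$, with $c>0$ and $0<a\le1$. For every nonexpansive $J$, if one of $u(t)$, $v_n$, $v_\lambda$ converges, then all three converge to the same limit.
\end{corollary}

\subsection{The discrete scheme}

Let $w_n=\Phi(\lambda_n,w_{n-1})$. The argument below is the one used for Halpern's iteration since Lions \cite{Li}. It removes $\HH$ from \cite[Proposition 4.20]{Vi} and gives the purely discrete proof asked for there.

\begin{proposition}
If $\sum\lambda_n=+\infty$, then $\limsup\|w_n-v_{\lambda_n}\|\le2M\limsup\big|\frac1{\lambda_n}-\frac1{\lambda_{n-1}}\big|$.
\end{proposition}

\begin{proof}
By Lemma \ref{resolvent}, $d_n=\|w_n-v_{\lambda_n}\|$ satisfies $d_n\le(1-\lambda_n)d_{n-1}+2M\lambda_n\big|\frac1{\lambda_n}-\frac1{\lambda_{n-1}}\big|$. Iterate, and use $\prod_{n\ge n_0}(1-\lambda_n)=0$.
\end{proof}

\section{Concluding remarks}

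\begin{itemize}
\item Hypothesis $\HH$ plays no role in the equivalence between the convergence of $v_n$ and that of $v_\lambda$. It improves the exponent from $1/3$ to $1/2$, and it makes \eqref{evol} insensitive to small fast oscillations of $\bl$. The numerical constants in \eqref{main} were not optimized.
\item The operators of Theorem \ref{sharp} act on an infinite dimensional space. We do not know whether better exponents hold in a fixed finite dimension.
\item Theorem \ref{slow} covers all parametrizations, whereas Theorem \ref{mono} assumes monotonicity. We leave open the characterization of the non-monotone parametrizations that preserve convergence.
\end{itemize}

\end{document}
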